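\documentclass[a4paper,11pt]{article}
\usepackage[authoryear]{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\eps}{\varepsilon}

\title{The Transition from Pacman to Coase in the Durable Good Monopoly Problem with Atomic Consumers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
A duropolist is the only seller of a durable good. If she cannot commit to future prices, theory makes three conflicting predictions: she has no market power (Coase), she takes the whole surplus (Pacman), or she earns about the static monopoly profit. We show that these are three regimes of one model, with $N$ atomic consumers, $T$ periods and discount factor $\delta$, and we identify the two quantities that separate them. They are $\kappa=N(1-\delta)$ and $\beta=\delta^{T-1}$. Fix a generic finite distribution of values, let the market grow and let $\delta\to1$. If $\kappa$ stays below an explicit constant, then in every Markov skimming equilibrium the profit is $\beta$ times the static monopoly profit plus $1-\beta$ times a price discrimination profit. For fine approximations to a smooth demand curve, the latter is nearly the whole surplus. If $\kappa$ exceeds a second explicit constant and the deadline is distant, the Coase conjecture holds. For two consumer types the two constants coincide.

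We also answer the question, left open by Berbeglia, Sloan and Vetta, of how far duropoly profits can exceed static monopoly profits under discounting. The worst-case ratio is at most $2\beta+(1-\beta)\bigl(\ln\frac1{1-\delta}+3\bigr)$, and this is asymptotically exact as $\delta\to1$, uniformly in $T\ge2$.

\medskip
\noindent\emph{Keywords}: Coase conjecture, Pacman equilibrium, atomic consumers, discounting, deadlines, large markets.

\section{Introduction}

The seller of a durable good competes with her own future prices. Those who buy today leave the market, so tomorrow she will want to cut the price, and consumers who foresee the cut will wait for it. A monopolist in this position is called a \emph{duropolist}. The question of how much she can earn has received three very different answers.

The first is due to \citet{coase}: if prices can be revised quickly, she earns no monopoly profit. \citet{flt} and \citet{gsw} proved this for non-atomic consumers whose values are bounded away from cost. As the discount factor tends to one, the opening price tends to the lowest consumer value. Without that gap there are also equilibria with profits up to the static monopoly level \citep{ad}. Deadlines have been studied in the non-atomic model, or the equivalent bargaining model, by \citet{gr}, \citet{fs} and \citet{dilme}.

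The second answer is due to \citet{bss}. Suppose there are finitely many consumers, the horizon is infinite, and the discount factor is close to one. Then there is an equilibrium, called \emph{Pacman}, in which the duropolist charges each consumer his value and does not lower the price until he has bought. She takes the whole surplus. Later work asked which answer to believe, mostly by changing the model. \citet{vdfk} studied a smallest unit of account, \citet{lp} added noise to what the seller observes, and \citet{cs} added private information. In the unchanged model, \citet{montez} showed that Pacman can coexist with other equilibria, including Coasian ones and ones with long delays.

The third answer is due to \citet{bsv14}, who kept the consumers atomic and imposed a deadline. With no discounting, they proved that in equilibria with the skimming property the duropolist earns at most the static monopoly profit plus the static monopoly price. Hence she earns at most twice the static profit. They concluded that Pacman is a product of the infinite horizon, and left open how the two profits compare when there is discounting. The journal version \citep{bsv19} extends their description of equilibrium to an arbitrary discount factor.

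These answers come from taking limits in different orders. A real market has many consumers, a short time between price changes, and a distant deadline, all at once. To choose among the answers we need to know how these three quantities should be compared.

\subsection{Contributions}

We make that comparison in the model of \citet{bss}, with no added friction, for Markov equilibria with the skimming property. Let there be $N$ consumers, $T$ periods and a common discount factor $\delta$. The quantities that matter are
\[
\kappa=N(1-\delta)\qquad\text{and}\qquad\beta=\delta^{T-1}.
\]
The first measures what it costs to keep the whole market waiting for one period, in units of one consumer's payment. The second is the present value of a dollar paid at the deadline.

Our main result, Theorem~\ref{thm:main}, concerns large markets with a fixed generic finite distribution of values. It gives explicit thresholds $\kappa_0\le\kappa_1$. Below $\kappa_0$, the profit per consumer converges to
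\[
\beta\,\pi^M+(1-\beta)\,\pi^P,
\]
where $\pi^M$ is the static monopoly profit and $\pi^P\ge\pi^M$ is the profit from an explicit Pacman-like schedule. Above $\kappa_1$, with a distant deadline, the opening price converges to the lowest value. With two types, $\kappa_0=\kappa_1$, and the profit jumps at a single critical value of $\kappa$. To our knowledge, the boundary between the Coase and Pacman outcomes had not previously been located in terms of market size.

The jump can cover almost the whole surplus. Any smooth demand curve that falls to cost has a finite approximation in which, for the same $\beta$, the duropolist takes nearly everything when $\kappa$ is small and nearly nothing when $\kappa$ is large (Corollary~\ref{cor:both}). Theorem~\ref{thm:smooth} treats the smooth curve directly. If offers are frequent enough, she earns $\beta$ times the static profit plus $1-\beta$ times the \emph{total surplus}. So a deadline removes only the fraction $\beta$ of the gain from perfect price discrimination. The undiscounted model is the case $\beta=1$.

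We also settle the open question of \citet{bsv14} for this class of equilibria. Theorem~\ref{thm:ratio} shows that the worst-case ratio of duropoly profits to static monopoly profits, over all markets, is
\[
(1+o(1))\Bigl(2\beta+(1-\beta)\ln\frac1{1-\delta}\Bigr)\qquad\text{as }\delta\to1,\text{ uniformly in }T\ge2 .
\]

Threat prices, and the idea of bounding profit by a sum of prices over submarkets, come from \citet{bsv14}. Induction upwards from the lowest values goes back to \citet{flt} and \citet{gsw}. Our additions are a set of inequalities for the cost of delay (Lemma~\ref{lem:delay}) and a Coasian argument that needs neither stationarity nor negligible consumers (Lemma~\ref{lem:coase}). The second is used on both sides of the transition.

\section{The Model}\label{sec:model}

There is one duropolist, who produces at zero cost, and there are $N$ consumers with commonly known values $v_1\ge\dots\ge v_N>0$. In each period $t=1,\dots,T$, where $T\ge2$, she posts a price $\mu_t\ge0$. The remaining consumers then decide simultaneously whether to buy one unit, and all decisions are observed. If consumer $i$ buys in period $t$, he gains $\delta^{t-1}(v_i-\mu_t)$ and she gains $\delta^{t-1}\mu_t$. A consumer who never buys gains zero. We assume $0<\delta<1$ and write
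\[
\eps=1-\delta,\qquad\beta=\delta^{T-1},\qquad W=\sum_{i=1}^Nv_i,\qquad\Pi^M=\max_i\,i\,v_i .
\]
Thus $W$ is the total surplus and $\Pi^M$ is the static monopoly profit.

\begin{definition}
A pure subgame perfect equilibrium has the \emph{skimming property} if, after every history and price, the buyers form an initial segment of the remaining consumers in the order $1,\dots,N$. It is \emph{Markov} if the price depends only on the period and the set of remaining consumers, and each consumer's decision depends only on these and the current price.
\end{definition}

Unless we say otherwise, \emph{equilibrium} means a Markov equilibrium with the skimming property, and $\Pi^D$ is the duropolist's profit in an arbitrary such equilibrium. We will see that equilibria exist, and that for almost all value vectors the Markov condition can be dropped.

\subsection{An Example}

Let $N$ be large. Suppose that $30\%$ of the consumers have value $6$, that $45\%$ have value $3$, and that $25\%$ have value $2$. A static monopolist charges $3$ and earns $2.25N$. Once the top quarter of the consumers have gone, she prefers to charge $2$.

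Let $b\approx N/4$ be the consumer whose purchase causes this switch. His value is $6$. Suppose he is the highest consumer left. The duropolist can sell to everyone now at price $2$, or she can first sell to $b$ alone, who cannot hope for less than $3$ at the deadline. Holding out for him gains at least $1$. It also postpones a revenue of $1.5N$ by one period, which costs $1.5N\eps$.

If $N\eps<2/3$ she holds out in every period. Consumer $b$ then knows that refusal means waiting until the deadline and paying $3$, so he accepts $6-3\beta$ at the start, as does everyone above him. The profit is about $(3-0.75\beta)N$. If $N\eps>8/3$, holding out does not pay even at price $6$. We will show that, with a distant deadline, the opening price then collapses to $2$.

\section{Equilibrium Conditions with Discounting}\label{sec:eq}

It is convenient to count time backwards. Period $t$ is \emph{stage} $s=T-t$, so play begins at stage $S=T-1$ and ends at stage $0$. \emph{State} $j$ is the market consisting of consumers $j,\dots,N$. Consider the following recursion, for $1\le j\le l\le N$:
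\begin{equation}\label{eq:rec}
\begin{aligned}
&\tau_0(l)=v_l,\qquad\tau_s(l)=\eps v_l+\delta p_{s-1}(l)\quad(s\ge1),\\
&V_s(j,l)=(l-j+1)\,\tau_s(l)+\delta\,\Pi_{s-1}(l+1),\\
&\ell_s(j)\in\arg\max_{l\ge j}V_s(j,l),\qquad\Pi_s(j)=V_s(j,\ell_s(j)),\qquad p_s(j)=\tau_s(\ell_s(j)).
\end{aligned}
\end{equation}
Here $\Pi_{-1}=0$, and $\Pi_s$, $p_s$ and $\tau_s$ vanish at $N+1$. A \emph{solution} is the result of any choice of maximizers.

The \emph{threat price} $\tau_s(l)$ makes consumer $l$ indifferent between buying now and being the highest consumer left at the next stage. In state $j$ the duropolist charges $p_s(j)$, sells to $j,\dots,\ell_s(j)$, and earns $\Pi_s(j)$ in total. In particular, $\Pi_0(j)$ and $p_0(j)$ are the static monopoly profit and price in state $j$. This is the discounted form of the recursion of \citet{bsv14,bsv19}. We justify it in full, because we need it for every equilibrium and every way of breaking ties.

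We begin with two monotonicity lemmas, which are proved in the Appendix.

\begin{lemma}\label{lem:basic}
Every solution satisfies the following, for all $s\ge0$ and $j\le N$.
\begin{itemize}
\item[(a)] $\tau_s$ and $p_s$ are non-increasing, and $v_N\le p_s(j)\le\tau_s(j)\le v_j$.
\item[(b)] $\Pi_s(j)>\delta\,\Pi_{s-1}(j)$.
\item[(c)] $p_s(j+1)\le\Pi_s(j)-\Pi_s(j+1)\le p_s(j)$.
\item[(d)] $\ell_s(j)=\max\{l:\tau_s(l)\ge p_s(j)\}$. In particular, $\ell_s$ is non-decreasing.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:top}
If the largest maximizer is always chosen, then $p_s(1)$ does not decrease when $v_1$ is raised and the other values are held fixed.
\end{lemma}

\begin{theorem}\label{thm:eq}
Every equilibrium follows a solution of \eqref{eq:rec}, so that $\Pi^D=\Pi_S(1)$. Conversely, the solution that chooses the largest maximizers is followed by some equilibrium. For value vectors outside a finite union of hyperplanes the solution is unique, and every pure subgame perfect equilibrium with the skimming property follows it.
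\end{theorem}

\begin{proof}
Take an equilibrium that follows a solution at all stages below $s$. Suppose that in state $j$ at stage $s$ the price $\mu$ is accepted by $j,\dots,k$, where $k\ge j-1$. If $k\ge j$, consumer $k$ could refuse and obtain $v_k-\tau_s(k)$, so $\mu\le\tau_s(k)$. If $k<N$, consumer $k+1$ obtains $v_{k+1}-\tau_s(k+1)$ and could have bought, so $\mu\ge\tau_s(k+1)$.

The duropolist therefore earns at most $V_s(j,k)$ if $k\ge j$. If $k=j-1$ she earns $\delta\Pi_{s-1}(j)<\Pi_s(j)$. Now let $l$ maximize $V_s(j,\cdot)$. Lemma~\ref{lem:basic}(d) gives $\tau_s(l)>\tau_s(l+1)$, and any price strictly between these two must be accepted by exactly $j,\dots,l$. So she can come arbitrarily close to $\Pi_s(j)$. Her equilibrium profit is thus $\Pi_s(j)$, which requires $\mu=\tau_s(k)$ with $k$ a maximizer. This proves the first claim.

For the second claim, after any history relabel the remaining consumers in order and solve \eqref{eq:rec} for them, with largest maximizers. Let the duropolist post $p_s(1)$, and let consumer $i$ accept $\mu$ if and only if $\mu\le\tau_s(i)$. These strategies are Markov and have the skimming property. We check one-stage deviations, by induction on $s$. The posted price earns $\Pi_s(1)$ by Lemma~\ref{lem:basic}(d), and no price earns more. Consumers clearly act optimally at stage $0$, so let $s\ge1$ and let $1,\dots,k$ be the consumers who accept $\mu$.

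A consumer $i\le k$ obtains
\[
v_i-\mu\ge v_i-\tau_s(k)\ge\delta\bigl(v_i-p_{s-1}(k)\bigr).
\]
If he refuses, he heads the market $\{i,k+1,k+2,\dots\}$ and buys at the next stage. By Lemma~\ref{lem:top} the price is then at least $p_{s-1}(k)$, so he does not gain. A consumer $i>k$ who buys obtains
\[
v_i-\mu<v_i-\tau_s(k+1)\le\delta\bigl(v_i-p_{s-1}(k+1)\bigr),
\]
and he can secure the right-hand side by waiting and accepting the next price.

Finally, fix the choices made at stages below $s$. Then $V_s(j,l)$ is a linear form in $v_l,\dots,v_N$ with a positive coefficient on $v_l$. Hence ties occur only on finitely many hyperplanes. The Markov property was used above only to make continuation play depend on the state alone. Without ties, this follows from the induction itself.
\end{proof}

We call consumer $j$ \emph{pivotal} at stage $s\ge1$ if $\ell_s(j)=j$, that is, if in state $j$ the duropolist holds out for him alone. Since $p_s\le\tau_s$,
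\begin{equation}\label{eq:growth}
p_s(j)\le\eps v_j+\delta p_{s-1}(j),\qquad\text{with equality if $j$ is pivotal at stage $s$.}
\end{equation}
So the price of a consumer who stays pivotal approaches his value as the deadline recedes. Whether he stays pivotal depends on the \emph{cost of delay} $G_s(j)$, which we study together with an auxiliary quantity $B_s(l)$:
\[
G_s(j)=\Pi_s(j)-\delta\,\Pi_{s-1}(j)\ge0\quad(s\ge1),\qquad
B_s(l)=p_s(l)+\Pi_s(l+1)-\Pi_s(l)\quad(s\ge0).
\]

\begin{lemma}\label{lem:delay}
Every solution satisfies the following.
\begin{itemize}
\item[(a)] $0\le B_s(l)\le p_s(l)-p_s(l+1)$ and $B_s(N)=0$. If $s\ge1$, then $B_s(l)\le G_s(l+1)$.
\item[(b)] $G_s(j)\le\eps(l-j+1)v_l+B_{s-1}(l)$, where $l=\ell_s(j)$. Hence $G_s(j)\le\eps\,\Pi_0(j)+v_j$.
\item[(c)] $G_s(j)\le\eps W+\max_{l\ge j}B_0(l)$. If $s\ge N$, then $G_s(j)\le\eps W$.
\item[(d)] If $j\le b<N$ and $(b-j+1)\bigl(\tau_s(b)-\tau_s(b+1)\bigr)>G_s(b+1)$, then $\ell_s(j)\le b$.
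\end{itemize}
\end{lemma}

\begin{proof}
(a) The first bounds restate Lemma~\ref{lem:basic}(c), and $\Pi_s(N)=p_s(N)$. The last bound follows from $\Pi_s(l)\ge V_s(l,l)\ge p_s(l)+\delta\Pi_{s-1}(l+1)$.

(b) We have $\Pi_s(j)=(l-j+1)(\eps v_l+\delta p_{s-1}(l))+\delta\Pi_{s-1}(l+1)$. By Lemma~\ref{lem:basic}(c), $\Pi_{s-1}(j)\ge(l-j)p_{s-1}(l)+\Pi_{s-1}(l)$. Subtracting $\delta$ times the second from the first gives $G_s(j)\le\eps(l-j+1)v_l+\delta B_{s-1}(l)$.

(c) For $s\ge2$, parts (a) and (b) give $G_s(j)\le\eps(v_j+\dots+v_l)+G_{s-1}(l+1)$. Iterate this along the path of play. Either the market empties, leaving no remainder, or we reach stage $1$, where (b) leaves the remainder $B_0(l')$ for the last buyer $l'$. Someone buys at every stage, so $l'=N$ if $s\ge N$.

(d) For $l>b$,
\[
V_s(j,l)=(b-j+1)\tau_s(l)+V_s(b+1,l)\le(b-j+1)\tau_s(b+1)+\Pi_s(b+1)<V_s(j,b).\qedhere
\]
\end{proof}

\section{How Far can Duropoly Profits Exceed Static Monopoly Profits?}\label{sec:ratio}

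Our first bound holds in every market. Put $v_{N+1}=0$.

\begin{theorem}\label{thm:upper}
For every $K\in\{1,\dots,N+1\}$,
\[
\beta\,\Pi^M\le\Pi^D\le\beta\bigl(\Pi^M+p_0(1)\bigr)+(1-\beta)\Bigl(\sum_{i<K}v_i+\Pi_0(K)+\frac{v_K}{\eps}\Bigr).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:basic}(b). For the upper bound, let $\Phi_s=\sum_{i<K}p_s(i)+\Pi_s(K)$. Then $\Phi_s-\Pi_s(1)=\sum_{i<K}B_s(i)$, which lies in $[0,p_s(1)]$ by Lemma~\ref{lem:delay}(a). So $\Pi^D\le\Phi_S$ and $\Phi_0\le\Pi^M+p_0(1)$. By \eqref{eq:growth} and Lemma~\ref{lem:delay}(b),
\[
\Phi_s\le\delta\Phi_{s-1}+\eps\sum_{i<K}v_i+G_s(K)\le\delta\Phi_{s-1}+\eps\Bigl(\sum_{i<K}v_i+\Pi_0(K)+\frac{v_K}{\eps}\Bigr).
\]
Iterating from $s=1$ to $S$ gives the result.
\end{proof}

The choices $K=N+1$ and $K=1$ give, respectively,
\begin{align}
\Pi^D&\le\beta\,\Pi^M+(1-\beta)W+v_1,\label{eq:upW}\\
\Pi^D&\le\Pi^M+(1-\beta)\,v_1/\eps+v_1.\label{eq:upM}
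\end{align}
An intermediate choice gives the worst case. Let $R(\delta,T)$ be the supremum of $\Pi^D/\Pi^M$ over all markets and all equilibria.

\begin{theorem}\label{thm:ratio}
Let $\Lambda=\ln\frac1{1-\delta}$. For all $\delta$ and $T$,
\[
R(\delta,T)\le2\beta+(1-\beta)(\Lambda+3).
\]
There is a $\delta_0<1$ such that, for all $\delta>\delta_0$ and all $T\ge2$,
\[
R(\delta,T)\ge2\beta+(1-\beta)(\Lambda-7\ln\Lambda-4)-3/\Lambda .
\]
\end{theorem}

\begin{proof}[Proof of the upper bound]
Take $K=\min\{N+1,\lceil1/\eps\rceil\}$ in Theorem~\ref{thm:upper}. Since $v_i\le\Pi^M/i$, we have $\sum_{i<K}v_i\le(1+\Lambda)\Pi^M$. Each of $p_0(1)$, $\Pi_0(K)$ and $v_K/\eps$ is at most $\Pi^M$.
\end{proof}

Thus, as $\delta\to1$, the factor two of the undiscounted model survives exactly when $(1-\beta)\Lambda\to0$, that is, when $T=o(1/(\eps\Lambda))$.

\subsection{A Tight Example}

We now prove the lower bound. The market has a head, with values close to $1/j$, and a long tail. The tail is tuned to make a geometric sequence of head consumers pivotal. Throughout, $\Lambda$ is large.

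Let $b_0=0$, $b_1=1$ and $b_{i+1}=b_i+\lceil b_i/\Lambda\rceil$ for $i\ge1$. Stop at the last term $b_L\le1/(\eps\Lambda^7)$. Then $b_L\ge1/(2\eps\Lambda^7)$ and $L\le2\Lambda^2$. Put $Y=\lceil1/(\eps\Lambda^6)\rceil$ and $N=b_{L+1}=(L+1)Y$, so that $b_L\le Y/\Lambda$ and $N\le1/\eps$. Define
\[
x_1=1,\qquad x_2=\frac{1-1/\Lambda}{2Y},\qquad x_{i+1}=x_i\,\frac{iY-b_i}{(i+1)Y-b_i}\quad(2\le i\le L).
\]
For $i\ge2$ let $c_i=iYx_i$, and let $c=c_{L+1}$. We have
\[
1>\frac{c_{i+1}}{c_i}=1-\frac{b_i}{i((i+1)Y-b_i)}\ge1-\frac1{\Lambda i^2},
\]
so $1-2/\Lambda\le c\le c_i<1$. The values are $v_1=1$ and
\[
v_j=\begin{cases}
c/b_i&\text{if }b_{i-1}<j\le b_i,\ \ 2\le i\le L,\\
x_2&\text{if }b_L<j\le2Y,\\
x_i&\text{if }(i-1)Y<j\le iY,\ \ 3\le i\le L+1.
\end{cases}
\]
We use the equilibrium with largest maximizers.

\emph{The static prices.} Since $jv_j<1$ for $j\ge2$, we have $\Pi^M=p_0(1)=1$ and $W\le1+\Lambda$. Suppose the top $z\ge1$ consumers have gone. For $i\ge2$, the price $x_i$ earns $\lambda_i(z)=x_i(iY-z)$ whenever this is positive. By construction,
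\[
\lambda_i(z)-\lambda_{i+1}(z)=(x_i-x_{i+1})(b_i-z),
\]
so $\lambda_i$ is the highest of these lines on $[b_{i-1},b_i]$. Selling down to a head consumer $l$ earns at most $c(1-z/l)<c(1-z/N)=\lambda_{L+1}(z)$. Therefore $p_0(j)=x_i$ for $b_{i-1}<j\le b_i$, and $B_0(j)=0$ for all $j\ge2$. Also $\Pi_0(2)=\lambda_2(1)\ge1-2/\Lambda$.

\emph{The pivotal consumers.} For $1\le i\le L$, both $x_i-x_{i+1}$ and $v_{b_i}-v_{b_i+1}$ exceed $\eps(1+\Lambda)\ge\eps W$. Indeed, both are at least $1/2$ for $i=1$. For $i\ge2$ the first is at least $x_i/(i+1)\ge c/(L(L+1)Y)=\Omega(\eps\Lambda^2)$. The second is at least $c/(\Lambda b_L)\ge c\,\eps\Lambda^6$.

We claim that $b_i$ is pivotal at every stage $s\ge1$. If this holds at the stages below $s$, then \eqref{eq:growth} gives
\[
\tau_s(b_i)=(1-\delta^s)v_{b_i}+\delta^sx_i,\qquad\tau_s(b_i+1)\le(1-\delta^s)v_{b_i+1}+\delta^sx_{i+1}.
\]
The difference exceeds $\eps W$, while $G_s(b_i+1)\le\eps W$ by Lemma~\ref{lem:delay}(c). The claim follows from Lemma~\ref{lem:delay}(d).

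\emph{The profit.} Let $n_i=b_i-b_{i-1}$ and $M=\min\{L,S\}$. The duropolist can sell down to $b_i$ in period $i$, for $i=1,\dots,M$. Hence
\begin{align*}
\Pi^D&\ge\sum_{i=1}^M\delta^{i-1}n_i\,\tau_{S-i+1}(b_i)+\beta\,\Pi_0(b_M+1)\\
&=\beta\bigl(1+\Pi_0(2)\bigr)+\sum_{i=1}^M(\delta^{i-1}-\beta)\,n_iv_{b_i}.
\end{align*}
We may extend the last sum to $i=L$, since the added terms are not positive. As $\delta^{i-1}\ge1-L\eps$ and $L\eps W\le1/\Lambda$, we obtain
\[
\Pi^D\ge2\beta+(1-\beta)\sum_{i=1}^Ln_iv_{b_i}-3/\Lambda .
\]
Finally, $b_i\le(1+1/\Lambda)(b_{i-1}+1)$ for $i\le L$, so
\[
\sum_{i=1}^Ln_iv_{b_i}\ge\frac{c}{1+1/\Lambda}\sum_{j=1}^{b_L}\frac1j\ge\Bigl(1-\frac3\Lambda\Bigr)\ln b_L\ge\Lambda-7\ln\Lambda-4 .
\]
This completes the proof of Theorem~\ref{thm:ratio}.\qed

\section{When does the Coase Conjecture Hold?}\label{sec:coase}

The next lemma carries a price bound from a state $k$ to a state $j<k$. Prices are measured relative to the price of a consumer $b$ who stays pivotal. The idea is that the price in state $j$ can drift upwards only while the duropolist sells slowly. But selling slowly uses up her advantage over selling straight down to $b$, so it cannot last long.

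\begin{lemma}\label{lem:coase}
Let $b$ be pivotal at every stage in $(\sigma,\sigma']$, and write $e_s(j)=p_s(j)-p_s(b)$. Let $j<k\le b$ and $0<\theta<1$. Suppose that
\begin{itemize}
\item[(i)] $e_s(k)\le E$ for all $s\in[\sigma,\sigma']$, and
\item[(ii)] $G_s(j)\le(1-\theta)\,\eps\,(b-j)\,v_b$ for all $s\in(\sigma,\sigma']$ with $\ell_s(j)<k$.
\end{itemize}
Put $A=1+v_1/(\theta v_b)$. Then $e_s(j)\le A\max\{E+\eps v_1,\ e_\sigma(j)\}$ for all $s\in[\sigma,\sigma']$. If also $s\ge\sigma+A/\eps$, then $e_s(j)\le A(E+\eps v_1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, at every stage where $b$ is pivotal,
\begin{equation}\label{eq:prem}
e_s(i)\le\delta e_{s-1}(i)+\eps(v_i-v_b)\qquad(i\le b).
\end{equation}
Let $X_s=\Pi_s(j)-\Pi_s(b)-(b-j)p_s(b)$. By Lemma~\ref{lem:basic}(c), $0\le X_s\le(b-j)e_s(j)$. Moreover, for $s\in(\sigma,\sigma']$,
\[
X_s-\delta X_{s-1}=G_s(j)-G_s(b)-\eps(b-j)v_b .
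\]
Call such a stage \emph{slow} if $\ell_s(j)<k$, and \emph{fast} otherwise. At a slow stage, (ii) gives $X_s\le X_{s-1}-\theta\eps(b-j)v_b$. So if the stages $t+1,\dots,t+n$ are all slow, then
\[
n\le\frac{e_t(j)}{\theta\eps v_b}<\frac A\eps,\qquad\text{and by \eqref{eq:prem}}\qquad e_{t+n}(j)\le e_t(j)+n\eps v_1\le A\,e_t(j).
\]
At a fast stage $t$ we have $p_t(j)\le\tau_t(k)$, and so $e_t(j)\le E+\eps v_1$ by (i).

Now let $t$ be the largest fast stage not exceeding $s$, or let $t=\sigma$ if there is none. The second case is possible only if $s<\sigma+A/\eps$. Both claims follow.
\end{proof}

Consumer $N$ is always pivotal. Taking $b=N$ gives a Coase theorem for atomic consumers.

\begin{theorem}\label{thm:coase}
For all $\rho\ge1$ and $\alpha,\theta\in(0,\frac12)$ there is a constant $C$ with the following property. Suppose that $v_1\le\rho v_N$, and that for some $j_0\le(1-\alpha)N$:
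\begin{itemize}
\item[(i)] in state $j_0$, the static monopolist strictly prefers to sell to everyone;
\item[(ii)] $v_j-v_N\le(1-2\theta)\,\eps\,(N-j)\,v_N$ for all $j<j_0$.
\end{itemize}
If $N\ge C$ and $\eps T\ge C$, then the opening price and $\Pi^D/N$ both lie in $[v_N,(1+C\eps)v_N]$.
\end{theorem}

\begin{proof}
We first show that $p_s(j_0)=v_N$ for all $s$. For $s=0$ this is (i). If it holds at stage $s-1$, then $p_{s-1}(l)=v_N$ and $\Pi_{s-1}(l+1)=(N-l)v_N$ for $j_0\le l\le N$. Hence
\[
V_s(j_0,l)=\eps V_0(j_0,l)+\delta(N-j_0+1)v_N,
\]
and by (i) the only maximizer is $l=N$.

Let $d=\lfloor\theta\alpha N/\rho\rfloor$ and $j_n=\max\{1,j_0-nd\}$. For $N\ge C$, the sequence reaches $1$ within $\lceil2\rho/(\theta\alpha)\rceil$ steps. Consider one step, with $k=j_n$ and $j=j_{n+1}<k$. If $l=\ell_s(j)<k$, then $B_{s-1}(l)\le v_j-v_N$ by Lemmas~\ref{lem:delay}(a) and~\ref{lem:basic}(a). So Lemma~\ref{lem:delay}(b) and (ii) give
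\[
G_s(j)\le\eps dv_1+v_j-v_N\le(1-\theta)\,\eps\,(N-j)\,v_N .
\]
Thus Lemma~\ref{lem:coase} applies with $b=N$ and $A\le1+\rho/\theta$. By induction on $n$,
\[
p_s(j_n)-v_N\le nA^n\eps v_1\qquad\text{for all }s\ge n\lceil A/\eps\rceil .
\]
This bounds $p_S(1)$ when $\eps T\ge C$. Finally, $Nv_N=V_S(1,N)\le\Pi^D\le Np_S(1)$.
\end{proof}

Condition (ii) says that holding out for one consumer's whole value does not repay one period's interest on the rest of the market.

\section{When can the Duropolist Price Discriminate?}\label{sec:pacman}

We first describe how to follow the jumps of the price function from stage to stage. The \emph{segments} at stage $0$ are the maximal intervals of $\{1,\dots,N\}$ on which $p_0$ is constant. The segments at stage $s$ are the non-empty preimages under $\ell_s$ of the segments at stage $s-1$. They are intervals, because $\ell_s$ is non-decreasing. If $b$ ends a segment at stage $s-1$ and is pivotal at stage $s$, then $b$ also ends the corresponding segment at stage $s$. Let $E_s$ be the largest variation of $p_s$ within one segment. By \eqref{eq:rec}, $E_s\le E_{s-1}+\eps v_1$, and so
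\begin{equation}\label{eq:spread}
E_s\le s\,\eps\,v_1 .
\end{equation}

\subsection{Finitely Many Types}

Fix values $w_1>\dots>w_m>0$ and cumulative shares $0=q_0<q_1<\dots<q_m=1$. Let $v(q)=w_k$ for $q\in(q_{k-1},q_k]$. When the top fraction $q$ has gone, the static monopoly profit per original consumer is
\[
\pi(q)=\max_k\,(q_k-q)\,w_k\qquad(0\le q\le1).
\]
This function is convex and piecewise linear. Let $a_1<\dots<a_r$ be its kinks in $(0,1)$, and put $a_0=0$ and $a_{r+1}=1$. We assume $r\ge1$, which means that a static monopolist would not serve everyone.

We call the distribution \emph{generic} if no kink is one of the $q_k$, and each of the $m$ lines either lies strictly below $\pi$ on $[0,1]$ or agrees with it on an interval of positive length. This excludes only finitely many algebraic hypersurfaces of parameters.

For $1\le i\le r+1$, let $x_i$ be the static price on $(a_{i-1},a_i)$, so that $\pi$ has slope $-x_i$ there. Let $u_i=v(a_i)$, and note that $u_i\ge x_i$. Define
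\[
\Psi_i=\sum_{k=i+1}^{r+1}(a_k-a_{k-1})\,u_k\ \ge\ \pi(a_i),\qquad\pi^M=\pi(0),\qquad\pi^P=\Psi_0 .
\]
So $\pi^P$ is the profit from cutting the market at the kinks and charging each group the full value of its lowest member. The two thresholds are
\[
\kappa_0(\beta)=\min_{1\le i\le r}\ \min_{\beta\le z\le1}\ \frac{z(x_i-x_{i+1})+(1-z)(u_i-u_{i+1})}{\Psi_i},
\qquad
\kappa_1=\max_{0<q\le a_r}\ \frac{v(q)-w_m}{(1-q)\,w_m}.
\]
The choice $i=r$, $z=1$ shows that $\kappa_0(\beta)\le\kappa_1<\infty$. We have $\kappa_0(\beta)>0$ for all $\beta>0$, and also for $\beta=0$ if the $u_i$ are distinct. We can now state the main result.

\begin{theorem}\label{thm:main}
Fix a generic distribution. Consider a sequence of games with values in $\{w_1,\dots,w_m\}$, in which the share of consumers with value at least $w_k$ tends to $q_k$, and
\[
N\to\infty,\qquad\delta\to1,\qquad N(1-\delta)\to\kappa\in[0,\infty],\qquad\delta^{T-1}\to\bar\beta\in[0,1].
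\]
Choose any equilibrium in each game.
\begin{itemize}
\item[(a)] If $\kappa<\kappa_0(\bar\beta)$, then $\Pi^D/N\to\bar\beta\,\pi^M+(1-\bar\beta)\,\pi^P$.
\item[(b)] For each $\kappa'>\kappa_1$ there is a $\beta_0>0$, depending only on $\kappa'$ and the distribution, such that if $\kappa\ge\kappa'$ and $\bar\beta<\beta_0$, then the opening price and $\Pi^D/N$ both tend to $w_m$.
\item[(c)] If $\kappa>0$, then $\limsup\Pi^D/N\le\pi^M+(1-\bar\beta)\,w_1/\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (c) follows from \eqref{eq:upM}.

For (b), apply Theorem~\ref{thm:coase} with $j_0=\lceil(a_r+\eta)N\rceil$ for a small fixed $\eta>0$. Its condition (i) holds for large $N$, because $w_m$ is the only static price beyond $a_r$. The function $v$ is constant near $a_r$, so for $j<j_0$,
\[
\frac{v_j-w_m}{(1-j/N)\,w_m}\le\kappa_1+O(\eta)+o(1).
\]
Hence condition (ii) holds for large $N$, once $\eta$ and $\theta$ are small enough in terms of $\kappa'$. Since $\eps T\to\ln(1/\bar\beta)$, we may take $\beta_0=e^{-C}$.

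It remains to prove (a). We take $N$ large. All implied constants depend only on the distribution, $\kappa$ and $\bar\beta$, and all error terms are uniform in the stage.

Write $J^i_s=(Q^{i-1}_s,Q^i_s]$ for the $i$th segment at stage $s$. By genericity there are exactly $r+1$ segments at stage $0$, with $p_0=x_i$ on $J^i_0$ and $Q^i_0=a_iN+o(N)$. Since $\eps N$ is bounded, Lemma~\ref{lem:delay}(b) gives $G_s=O(1)$. So, by Lemma~\ref{lem:delay}(d),
\begin{equation}\label{eq:move}
0\le Q^i_{s-1}-Q^i_s=O(1)\qquad\text{whenever}\qquad\tau_s(Q^i_{s-1})-\tau_s(Q^i_{s-1}+1)=\Omega(1).
\end{equation}
Our goal is to show that, at every stage $t\le S$,
\begin{equation}\label{eq:goal}
Q^i_t=a_iN+o(N)\qquad\text{and}\qquad p_t=\delta^tx_i+(1-\delta^t)u_i+o(1)\ \text{ on }J^i_t .
\end{equation}
This implies (a), since $\Pi^D=\sum_jp_S(j)-O(1)$ by Lemma~\ref{lem:basic}(c).

For $1\le t\le r$, induction gives $\tau_t=x_i+O(\eps)$ on $J^i_{t-1}$ and $p_t=x_i+O(\eps)$ on $J^i_t$. Together with \eqref{eq:move}, this proves \eqref{eq:goal} for $t\le r$. So assume $S>r$, and put $b_i=Q^i_r$. By genericity there is a constant $\alpha>0$ such that all consumers $j\in[b_i-2\alpha N,\,b_i]$ have value $u_i$. We claim that
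\begin{equation}\label{eq:claim}
Q^i_s=b_i\ \text{ for all }i,\qquad\text{and}\qquad E_s\le\eps\sqrt N,\qquad\text{for }r\le s\le S .
\end{equation}
If \eqref{eq:claim} holds up to stage $t$, then each $b_i$ is pivotal at the stages in $(r,t]$. So \eqref{eq:goal} holds at stage $t$, by \eqref{eq:growth} and because $\eps\sqrt N\to0$.

By \eqref{eq:spread}, the claim holds for $s=r$, and $E_t\le\eps\sqrt N$ for $t<r$ as well. Suppose it holds at the stages $r,\dots,s-1$. We prove it at stage $s$ in three steps.

\emph{Step 1: the price jumps are large.} For $i\le r$, by \eqref{eq:goal} at stage $s-1$ and the definition of $\kappa_0$,
\begin{equation}\label{eq:jump}
\tau_s(b_i)-\tau_s(b_i+1)\ge\delta\bigl(p_{s-1}(b_i)-p_{s-1}(b_i+1)\bigr)\ge\kappa_0(\bar\beta)\,\Psi_i-o(1).
\end{equation}
By \eqref{eq:move}, $Q^i_s=b_i-O(1)$. In particular, $b_i+1\in J^{i+1}_s$.

\emph{Step 2: the cost of delay is smaller.} For $1\le i\le r$ and $1\le t\le s$, let $\Gamma^i_t$ be the maximum of $G_t$ on $J^{i+1}_t$. Take $j\in J^{i+1}_t$, so that $l=\ell_t(j)\in J^{i+1}_{t-1}$. We apply Lemma~\ref{lem:delay}(a) and (b). If $l$ does not end its segment, then
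\[
G_t(j)\le\eps\,\Pi_0(j)+E_{t-1}\le\eps N\bigl(\pi(a_i)+o(1)\bigr)\le\eps N\bigl(\Psi_i+o(1)\bigr).
\]
If $l$ does end its segment, then
\[
G_t(j)\le\eps N\bigl((a_{i+1}-a_i)u_{i+1}+o(1)\bigr)+B_{t-1}(l).
\]
Here $B_{t-1}(l)=0$ if $i=r$, and $B_{t-1}(l)\le\Gamma^{i+1}_{t-1}$ if $i<r$ and $t\ge2$. Downward induction on $i$ now gives $\Gamma^i_t\le\eps N(\Psi_i+o(1))$ for $r+1-i\le t\le s$. Therefore
\[
G_s(b_i+1)\le\kappa\,\Psi_i+o(1),
\]
which is less than the jump \eqref{eq:jump}. By Lemma~\ref{lem:delay}(d), $b_i$ is pivotal at stage $s$. So is $b_{r+1}=N$. Hence $Q^i_s=b_i$ for all $i$.

\emph{Step 3: prices within a segment stay flat.} Fix $i\le r+1$, let $b=b_i$, and use the notation of Lemma~\ref{lem:coase} with $\sigma=r$ and $\sigma'=s$. Let $k_0=\max\{b_{i-1}+1,\ b-\lceil\alpha N\rceil\}$. Since $v_{k_0}=v_b$, inequalities \eqref{eq:prem} and \eqref{eq:spread} give $e_t(k_0)\le r\eps w_1$ for $r\le t\le s$.

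If $k_0>b_{i-1}+1$, go from $k_0$ to $b_{i-1}+1$ in $O(1)$ steps, each of length at most $d=\lfloor\alpha Nw_m/(4w_1)\rfloor$. Consider a step from $k$ to $j$, and note that $b-j\ge\alpha N$. If $r<t\le s$ and $\ell_t(j)<k$, then Lemma~\ref{lem:delay}(a) and (b) give
\[
G_t(j)\le\eps dw_1+E_{t-1}\le\tfrac14\eps\alpha Nw_m+\eps\sqrt N\le\tfrac12\eps(b-j)v_b .
\]
So Lemma~\ref{lem:coase} applies with $\theta=\frac12$, and $e_r(j)\le r\eps w_1$. After $O(1)$ applications we obtain $e_s(b_{i-1}+1)=O(\eps)$, with a constant that does not depend on $s$. Hence $E_s\le\eps\sqrt N$, and \eqref{eq:claim} is proved.
\end{proof}

With two types and $q_1w_1>w_2$, there is one kink, $1-a_1=(1-q_1)w_1/(w_1-w_2)$, and $x_i=u_i=w_i$. The two thresholds then coincide.

\begin{corollary}
Let $m=2$ and $q_1w_1>w_2$, and put
\[
\kappa^*=\frac{(w_1-w_2)^2}{(1-q_1)\,w_1w_2}.
\]
If $\bar\beta=0$, then $\Pi^D/N$ tends to $q_1w_1$ when $\kappa<\kappa^*$, and to $w_2$ when $\kappa>\kappa^*$.
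\end{corollary}

\subsection{Smooth Demand Curves}

A \emph{smooth demand curve} is a continuous non-increasing function $v$ on $[0,1]$ that is positive and differentiable on $(0,1)$ and has $v(1)=0$. Put
\[
\pi(q)=\max_{0\le y\le1}(y-q)\,v(y),\qquad\pi^M=\pi(0),\qquad\omega=\int_0^1v(q)\,dq .
\]
Thus $\omega$ is the total surplus per consumer.

\begin{lemma}\label{lem:convex}
The function $\pi$ is not affine on any interval of positive length.
\end{lemma}

\begin{proof}
Suppose it is. Take $q$ in the interior of the interval and a maximizer $y$ for $q$, so that $q<y<1$. The line $q'\mapsto(y-q')v(y)$ lies below $\pi$ and touches it at $q$, so it equals $\pi$ on the interval. Hence $y$ is optimal, and $v(y)+(y-q')v'(y)=0$, for two different values of $q'$. This forces $v(y)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:both}
Let $v$ be a smooth demand curve and let $\eta>0$. There are a generic finite distribution, with demand uniformly within $\eta$ of $v$, and a $\bar\beta>0$ for which $\lim\Pi^D/N>\omega-\eta$ for all small $\kappa$, and $\lim\Pi^D/N<\eta$ for all large $\kappa$.
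\end{corollary}

\begin{proof}
Take generic step functions converging uniformly to $v$. Their static profit functions converge uniformly to $\pi$. By Lemma~\ref{lem:convex}, the length of their longest linear piece tends to zero. So $\pi^P$ differs by $o(1)$ from a Riemann sum for $v$ with vanishing mesh, and $\pi^P\to\omega$. Also $w_m\to0$. Fix a close enough approximation, choose $\bar\beta>0$ small, and apply Theorem~\ref{thm:main}(a) and (b).
\end{proof}

Our last result allows the number of types to grow with $N$, and needs no genericity. Let $H$ be the smallest positive difference between two consumer values, and let $H_0=\min_{i<N}(v_i-v_{i+1})$. So $H_0=H$ if the values are distinct, and $H_0=0$ otherwise.

\begin{theorem}\label{thm:smooth}
Let $v$ be a smooth demand curve. Consider a sequence of games with $N\to\infty$ and $\max_i|v_i-v(i/N)|\to0$. Suppose that $N\eps\to0$ and that $\eps W<\beta H+(1-\beta)H_0$. Then, in every equilibrium,
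\[
\Pi^D/N=\beta\,\pi^M+(1-\beta)\,\omega+o(1).
\]
\end{theorem}

\begin{proof}
The upper bound is \eqref{eq:upW}. If $S\le N$ then $\beta=1-o(1)$, and the lower bound follows from $\Pi^D\ge\beta\Pi^M$. So assume $S>N$.

We first show that the segments stop moving after stage $N$. Let $\gamma_s=\delta^sH+(1-\delta^s)H_0$. The function $p_0$ falls by at least $\gamma_0$ from one segment to the next. If $p_{s-1}$ falls by at least $\gamma_{s-1}$ between its segments, then $\tau_s$ falls by at least $\eps H_0+\delta\gamma_{s-1}=\gamma_s$ between those segments. So $p_s$ falls by at least $\gamma_s$ between the segments at stage $s$. For $N<s\le S$ we have $\gamma_s\ge\gamma_S>\eps W\ge G_s$, by Lemma~\ref{lem:delay}(c). By Lemma~\ref{lem:delay}(d), the last consumer of each stage-$N$ segment is therefore pivotal at all these stages. If $b(j)$ denotes the last consumer in the stage-$N$ segment containing $j$, then
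\begin{equation}\label{eq:low}
p_S(j)\ge p_S(b(j))=\delta^{S-N}p_N(b(j))+(1-\delta^{S-N})\,v_{b(j)} .
\end{equation}

Next we show that these segments are short. By Lemma~\ref{lem:basic} and \eqref{eq:growth},
\[
\delta^N\Pi_0(j)\le\Pi_N(j)\le\sum_{i=j}^N\bigl(p_0(i)+N\eps v_1\bigr)\le\Pi_0(j)+v_1+N^2\eps v_1 .
\]
So $\Pi_N(j)/N=\pi(j/N)+o(1)$, uniformly in $j$. By \eqref{eq:spread}, $E_N=o(1)$. Hence, by Lemma~\ref{lem:basic}(c), $\Pi_N/N$ is within $o(1)$ of an affine function on each segment. If some segment had length $\Omega(N)$ along a subsequence, $\pi$ would be affine on an interval, contrary to Lemma~\ref{lem:convex}.

It follows that $\sum_jv_{b(j)}=\omega N+o(N)$ and that $\sum_jp_N(b(j))\ge\Pi_N(1)-NE_N=\pi^MN-o(N)$. Also $\delta^{S-N}=\beta+o(1)$. Sum \eqref{eq:low} over $j$ and use $\Pi^D\ge\sum_jp_S(j)-v_1$.
\end{proof}

For example, take linear demand, with $v_i=(N+1-i)/N$. If $(1-\delta)N(N+1)<2$, then for every horizon the profit per consumer is $\frac12-\frac\beta4+o(1)$. It rises from the static monopoly profit $\frac14$ to the total surplus $\frac12$ as the deadline recedes.

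\section{Conclusions}

Atomic consumers alone do not give a duropolist the power to discriminate, and a deadline alone does not take it away. She has that power when she can credibly keep the market waiting for one buyer, which is a condition on $N(1-\delta)$. When she has it, the deadline costs her the fraction $\delta^{T-1}$ of the gain. When she lacks it and the deadline is distant, the Coase conjecture holds even though every purchase is observed.

Several questions remain. With three or more types we have not determined the limiting profit for $\kappa_0\le\kappa\le\kappa_1$. For $\kappa>\kappa_1$ and a near deadline we have only bounds. For a smooth curve with all values distinct, Theorem~\ref{thm:smooth} needs $1-\delta=O(N^{-2})$, while \eqref{eq:upM} rules out first-order gains over static monopoly only when $1-\delta\gg N^{-1}$. The range between these is open. Finally, our results concern pure equilibria with the skimming property, and we make no claim about other equilibria.

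\begin{thebibliography}{99}

\bibitem[Ausubel and Deneckere(1989)]{ad}
L.~M. Ausubel and R.~J. Deneckere. Reputation in bargaining and durable goods monopoly. \emph{Econometrica}, 57(3):511--531, 1989.

\bibitem[Bagnoli et~al.(1989)]{bss}
M.~Bagnoli, S.~W. Salant, and J.~E. Swierzbinski. Durable-goods monopoly with discrete demand. \emph{Journal of Political Economy}, 97(6):1459--1478, 1989.

\bibitem[Berbeglia et~al.(2014)]{bsv14}
G.~Berbeglia, P.~Sloan, and A.~Vetta. The effect of a finite time horizon in the durable good monopoly problem with atomic consumers. arXiv:1409.7979, 2014.

\bibitem[Berbeglia et~al.(2019)]{bsv19}
G.~Berbeglia, P.~Sloan, and A.~Vetta. The finite horizon, undiscounted, durable goods monopoly problem with finitely many consumers. \emph{Journal of Mathematical Economics}, 2019.

\bibitem[Cason and Sharma(2001)]{cs}
T.~N. Cason and T.~Sharma. Durable goods, Coasian dynamics, and uncertainty: Theory and experiments. \emph{Journal of Political Economy}, 109(6):1311--1354, 2001.

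\bibitem[Coase(1972)]{coase}
R.~H. Coase. Durability and monopoly. \emph{Journal of Law and Economics}, 15:143--149, 1972.

\bibitem[Dilm\'e(2024)]{dilme}
F.~Dilm\'e. Bargaining with binary private information. ECONtribute Discussion Paper No.~284, 2024.

\bibitem[Fuchs and Skrzypacz(2013)]{fs}
W.~Fuchs and A.~Skrzypacz. Bargaining with deadlines and private information. \emph{American Economic Journal: Microeconomics}, 5(4):219--243, 2013.

\bibitem[Fudenberg et~al.(1985)]{flt}
D.~Fudenberg, D.~Levine, and J.~Tirole. Infinite-horizon models of bargaining with one-sided incomplete information. In A.~Roth, editor, \emph{Game-Theoretic Models of Bargaining}. Cambridge University Press, 1985.

\bibitem[Gul et~al.(1986)]{gsw}
F.~Gul, H.~Sonnenschein, and R.~Wilson. Foundations of dynamic monopoly and the Coase conjecture. \emph{Journal of Economic Theory}, 39(1):155--190, 1986.

\bibitem[G\"uth and Ritzberger(1998)]{gr}
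W.~G\"uth and K.~Ritzberger. On durable goods monopolies and the Coase-conjecture. \emph{Review of Economic Design}, 3(3):215--236, 1998.

\bibitem[Levine and Pesendorfer(1995)]{lp}
D.~K. Levine and W.~Pesendorfer. When are agents negligible? \emph{American Economic Review}, 85(5):1160--1170, 1995.

\bibitem[Montez(2013)]{montez}
J.~Montez. Inefficient sales delays by a durable-good monopoly facing a finite number of buyers. \emph{RAND Journal of Economics}, 44(3):425--437, 2013.

\bibitem[von~der Fehr and K\"uhn(1995)]{vdfk}
N.-H.~M. von~der Fehr and K.-U. K\"uhn. Coase versus Pacman: Who eats whom in the durable-goods monopoly? \emph{Journal of Political Economy}, 103(4):785--812, 1995.

\end{thebibliography}

\section*{Appendix: Proofs of the Monotonicity Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
We use induction on $s$. The function $\tau_s$ is non-increasing, $v_N\le\tau_s(l)\le v_l$, and
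\begin{equation}\label{eq:key}
\tau_s(l)>\delta\bigl(\Pi_{s-1}(l)-\Pi_{s-1}(l+1)\bigr)\qquad(l\le N).
\end{equation}
These facts are immediate for $s=0$. For $s\ge1$ they follow from (a) and (c) at stage $s-1$. They give the bounds in (a). Part (b) holds because $\Pi_s(j)\ge V_s(j,j)>\delta\Pi_{s-1}(j)$, by \eqref{eq:key}.

Part (c) is clear for $j=N$. For $j<N$, note that $V_s(j,l)=\tau_s(l)+V_s(j+1,l)$ whenever $l>j$. Taking $l=\ell_s(j+1)$ gives the lower bound. Taking $l=\ell_s(j)$ gives the upper bound if $\ell_s(j)>j$. If $\ell_s(j)=j$, then by (b),
\[
\Pi_s(j)=p_s(j)+\delta\Pi_{s-1}(j+1)\le p_s(j)+\Pi_s(j+1).
\]
Part (c) shows that $p_s$ is non-increasing, which completes (a).

For (d), suppose $l<N$ and $\tau_s(l)=\tau_s(l+1)$. Then $V_s(j,l+1)>V_s(j,l)$, by \eqref{eq:key} at $l+1$. So every maximizer $l$ has $\tau_s(l)>\tau_s(l+1)$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:top}]
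We use induction on $s$. Raising $v_1$ does not change $\tau_s(l)$ or $V_s(1,l)$ for $l\ge2$. It does not lower $\tau_s(1)$ or $V_s(1,1)$; this is clear for $s=0$ and follows from the induction hypothesis otherwise. If the largest maximizer after the raise is some $l\ge2$, then the same $l$ was chosen before, and the price is unchanged. Otherwise the new price is the new $\tau_s(1)$. This is at least the old $\tau_s(1)$, and hence at least the old price.
\end{proof}

\end{document}
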